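# Percolation foundations of savanna–forest bistability: arbitrarily weak fire creates alternative stable states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Models of tropical vegetation attribute the bistability of savanna and forest to the percolation of fire through grass, but usually represent this process by a prescribed response curve. We analyze a planar stochastic model in which fire follows the grass clusters themselves: trees bordering an infinite grass cluster die at an additional rate $\varphi$. For every $\varphi>0$, however small, we prove that a fire-free forest and a fire-maintained savanna are both stationary on an interval of parameters, and that the forest gives way discontinuously at the percolation threshold. For weak fire, the bistable interval has width $\varphi^{36/31+o(1)}$, and at the threshold the burning cluster of the savanna covers a fraction $\varphi^{5/31+o(1)}$ of the landscape. No moment closure, stirring or long-range limit is used. The proofs combine noise sensitivity and hypercontractivity for dynamical percolation with a quantitative enhancement argument. Bistability carries over to the forest–grass Staver–Levin model with mean-field seed dispersal.

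## 1. Introduction

The hypothesis that savanna and forest are alternative stable states rests on a microscopic picture. Fire travels through connected grass and kills the trees it reaches, which keeps the grass connected. Once the grass is fragmented, fire stops and the trees are safe [19, 20]. In the Staver–Levin equations this picture is summarized by a sigmoidal dependence of tree mortality on grass cover.

Patterson, Levin, Staver and Touboul [15] derived these equations, and their spatial extensions, from stochastic events at individual sites. Their treatment of fire is deliberately phenomenological: mortality is a Lipschitz function of an average of the grass cover. The feedback responsible for bistability is thus an input to the theory. It is natural to ask whether percolation itself produces bistability, once fire is allowed to alter the spatial arrangement of the grass.

Earlier work approaches this question from several directions. Schertzer, Staver and Levin [16] obtained the response curve from percolation theory, treating the landscape as randomly mixed. Durrett and Zhang [7] and Durrett and Ma [6] studied lattice models in which the effect of fire depends on a local average. Models with explicit fire spread have been investigated through simulation and approximation [10, 17, 23], and Wuyts and Sieber [23] found that spatial correlations can invalidate the mixed approximation. The rigorous theory of planar forest fires [2, 3, 12] concerns the opposite feedback, in which fire destroys the percolating cluster. We are not aware of a bistability theorem for a planar model in which fire follows the grass clusters.

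We prove such a theorem for every positive fire mortality and identify the exponents of the hysteresis loop. Weak fire is the difficult regime. There the landscape is nearly critical, the burning cluster is very sparse, and it rearranges much faster than trees are replaced.

Our tools come from dynamical percolation [9]. We use the second-moment method of Schramm and Steif [18] for exceptional times. We adapt the enhancement argument of Aizenman and Grimmett [1], with a polynomial cost in the spirit of [5]. The upper bound on the width of the loop uses an induction on arm events inspired by [3, 8]. The new task is to control an enhancement that is generated by the history of the percolation process itself.

Section 2 defines the model and states the main result. Section 3 compares it with the mean-field description and outlines the mechanism. All proofs are in Section 4.

## 2. Stochastic Models of Fire Spread in Tropical Vegetation

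### 2.1 Microscopic model with percolating fire

The landscape is the triangular lattice $\mathbb T$, viewed as a tiling by hexagonal cells. Each site holds grass (state $1$) or a tree (state $0$). We make three assumptions.

(i.) Trees die at a constant background rate $p\in(0,1)$.

(ii.) Trees establish on grass at rate $1-p$. Example 1 lets this rate depend on tree cover.

(iii.) Ignitions are so rare that only infinite grass clusters burn. A tree adjacent to such a cluster dies at an additional rate $\varphi>0$.

| Transition at $x$ | Rate |
|---|---|
| grass $\to$ tree | $1-p$ |
| tree $\to$ grass | $p+\varphi\,\mathbf 1\{x\text{ has a neighbor in an infinite grass cluster}\}$ |

Write $P_p$ for the product law with grass density $p$. It has an infinite grass cluster exactly when $p>1/2$. Without fire, the model is dynamical percolation and converges to $P_p$.

The fire rate is not a continuous function of the configuration, so we construct solutions pathwise in Section 4.2. Every initial state has a largest solution, which is the limit of finite landscapes surrounded by burning grass. We call this Markov process *the process*. Started from all grass, it converges to a translation-ergodic stationary law $\nu_{p,\varphi}$. Define

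$$\theta(p,\varphi)=\nu_{p,\varphi}(0\text{ lies in an infinite grass cluster}),\qquad p_*(\varphi)=\inf\{p:\theta(p,\varphi)>0\}.$$

The function $\theta$ is nondecreasing in both arguments.

### 2.2 A General Bistability Result

**Theorem 1.** *For every $\varphi>0$ we have $p_*(\varphi)<1/2$, and the following hold.*

**I. Forest.** *If $p<p_*(\varphi)$, every solution converges in law to $P_p$.*

**II. Alternative stable states.** *If $p_*(\varphi)<p<1/2$, both $P_p$ and $\nu_{p,\varphi}$ are stationary. The law $P_p$ has no infinite grass cluster and attracts every $P_{p'}$ with $p'<1/2$. The law $\nu_{p,\varphi}$ almost surely has an infinite grass cluster and attracts every law that stochastically dominates it.*

**III. Abrupt loss of forest.** *There is $R_0=R_0(\varphi)$ such that, for every $p>1/2$ and every solution,*

$$\liminf_{t\to\infty}\mathbb P(\text{an infinite grass cluster comes within }R_0\text{ of the origin at time }t)\ge \tfrac12 .$$

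*Hence the burning fraction of every translation-invariant stationary law is bounded below uniformly in $p>1/2$.*

**IV. Size of the hysteresis loop.** *As $\varphi\downarrow0$,*

$$\tfrac12-p_*(\varphi)=\varphi^{36/31+o(1)},\qquad \theta(\tfrac12,\varphi)=\varphi^{5/31+o(1)}.$$

Two variants follow from the theorem and its proof.

**Example 1 (Staver–Levin recruitment).** Let trees establish at rate $\alpha$ times the tree fraction, as in the single-patch model of [15]. Let them die at rate $\varphi_0$, plus $\varphi_1\in(0,\varphi_0)$ next to an infinite grass cluster. A stationary state is a law that is stationary for a constant recruitment rate $\lambda$ and has tree fraction $\lambda/\alpha$. For $\alpha>2\varphi_0$, the law $P_{\varphi_0/\alpha}$ is a fire-free stationary state.

*For every $\alpha>2\varphi_0$ close enough to $2\varphi_0$, there is a second stationary state containing both trees and an infinite grass cluster.*

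Indeed, let $F(\lambda)$ be the tree fraction of the largest stationary law at recruitment rate $\lambda$. It is nondecreasing, and

$$\frac{\lambda}{\lambda+\varphi_0+\varphi_1}\le F(\lambda)\le\frac{\lambda}{\lambda+\varphi_0}.$$

Thus $\alpha F$ is a monotone map of $[\alpha-\varphi_0-\varphi_1,\alpha-\varphi_0]$ into itself, and it has a fixed point. At the right endpoint, a time change gives our model with $p=\varphi_0/\alpha$ and $\varphi=\varphi_1/\alpha$. Grass percolates there when $\alpha$ is close to $2\varphi_0$, by Theorem 1. By monotonicity it percolates at the fixed point too.

**Example 2 (A finite ignition scale).** Suppose instead that every grass cluster of diameter at least $m$ burns. This is a finite-range attractive particle system. *The percolation threshold of its upper invariant measure is $\frac12-\varphi^{36/31+o(1)}$, uniformly in $m\ge\varphi^{-48/31}$.* This is verified at the end of Section 4.7.

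## 3. The Percolating-Fire Model: Analysis of Solutions

This section interprets Theorem 1 and is not used in the proofs.

### 3.1 Comparison with mean-field descriptions

If the landscape were continually reshuffled, as in the approach of [16], the grass fraction would obey

$$\dot G=p-G+\varphi\,(1-G)\,\vartheta(G).$$

Here $\vartheta(G)$ is the probability under $P_G$ that a tree borders an infinite grass cluster. It vanishes for $G\le1/2$ and equals $(G-1/2)^{5/36+o(1)}$ just above $1/2$. Balancing $G-1/2$ against $\varphi\,\vartheta(G)$ gives the exponents in part IV. The theorem therefore confirms these exponents for the correlated landscape.

If $\vartheta$ is replaced by a fixed smooth sigmoid, the right-hand side is strictly decreasing in $G$ for small $\varphi$, and the equilibrium is unique. Smoothing the response curve thus removes the bistability caused by weak fire.

### 3.2 How a sparse fire sustains itself

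At criticality, a crossing of a region of size $L$ has about $L^{3/4}$ pivotal sites. A given site borders a cluster of size $L$ for a fraction $L^{-5/48}$ of the time. Fire therefore opens about $\varphi L^{31/48}$ pivotal sites. This number exceeds one at the scale $L=\varphi^{-48/31}$, which corresponds to a shift $L^{-3/4}=\varphi^{36/31}$ in $p$.

The count treats exposure to fire and pivotality as independent, and they are not. The proofs show that their dependence does not change the exponent.

We do not determine whether $\theta$ jumps at $p_*$, and we do not treat nearest-neighbor seed dispersal. The triangular lattice is needed for the estimates quoted below.

## 4. Proofs of Main Results

### 4.1 Mathematical Preliminaries

Let $B(z,R)$ and $A(z;r,R)$ be the sets of cells meeting a disc and an annulus centered at $z$. We omit $z$ when it is the origin. An *arm* is a path of one type crossing an annulus. An annulus contains a grass circuit around its hole exactly when it has no tree arm.

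Let $\pi_1(r,R)$, $\pi_2(r,R)$ and $\pi_4(r,R)$ be the $P_{1/2}$-probabilities of a grass arm, of an arm of each type, and of four arms of alternating types. Let $T_\rho$ be the Markov operator that keeps each site with probability $\rho$ and otherwise resamples it. The constants $c,C$ may change from line to line.

Besides the Russo–Seymour–Welsh (RSW) estimates, the Harris–FKG inequality and Russo's formula, we use the following results.

**(P1) Arm exponents** [13, 14, 21]. For $r\le u\le R$, $\pi_j(r,R)\asymp\pi_j(r,u)\pi_j(u,R)$. For each $\gamma>0$,

$$c_\gamma (r/R)^{\chi_j+\gamma}\le\pi_j(r,R)\le C_\gamma(r/R)^{\chi_j-\gamma},\qquad (\chi_1,\chi_2,\chi_4)=(\tfrac5{48},\tfrac14,\tfrac54).$$

**(P2) Correlation length** [11, 14, 21]. There is a length $\xi(p)=|p-\frac12|^{-4/3+o(1)}$, increasing as $p$ approaches $1/2$, with two properties. For $R\le\xi(p)$, arm probabilities under $P_p$ are within constant factors of $\pi_j(r,R)$. For $p<1/2$, the probability that $B(R)$ contains a grass path of diameter at least $R/10$ is at most $Ce^{-cR/\xi(p)}$, and the same bound holds for tree paths when $p>1/2$.

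**(P3) Stability of four arms** [8, Lemma 8.4]. Let $\omega$ have law $P_{1/2}$. Independently mark each site with probability at most $1/(R^2\pi_4(1,R))$. The probability that some modification of $\omega$ on the marked sites has four alternating arms from the origin to distance $R$ is at most $C\pi_4(1,R)$.

**(P4) Noise sensitivity** [18, Theorem 1.8 and Section 4]. Suppose a randomized algorithm determines an indicator $f$ under $P_{1/2}$ and queries each site with probability at most $\delta$. Then the Fourier weight of $f$ at level $k\ge1$ is at most $k\delta\,\mathbb Ef$. For the event of an arm of a given type in $A(u,R)$, with $2\le u\le R/2$, one can take $\delta\le Cu^{-0.24}\pi_1(u,R)$.

Since $\sum_k ke^{-ks}\le s^{-2}$, stationary critical dynamical percolation satisfies

$$\operatorname{Cov}(f(\omega_0),f(\omega_s))\le \delta s^{-2}\,\mathbb Ef. \tag{1}$$

**(P5) Hypercontractivity** [24, Chapter 10]. Under $P_p$ with $p\in[\frac13,\frac23]$, we have $\|T_\rho h\|_q\le\|h\|_{q/(q-1)}$ for $q>2$ and $\rho\le1/(3q)$.

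**(P6) High-density percolation** [4, 22]. A site process with a fixed range of dependence and density close enough to one dominates an independent process of any prescribed density less than one. Independent percolation on $\mathbb Z^3$ of high enough density contains the graph of a function $\Phi:\mathbb Z^2\to\mathbb N$ whose values at neighboring points differ by at most one. Moreover, $\mathbb P(\Phi(i,n)\le k_0)\ge1/2$ for all $(i,n)$, with an absolute constant $k_0$.

### 4.2 Poisson formulation and the forest state

Attach two independent Poisson processes on $\mathbb R$ to each site. *Turnovers* occur at rate one and carry independent uniform labels $U\in[0,1]$. *Fire points* occur at rate $\varphi$.

A *solution* is a family of right-continuous paths $\eta_t(x)$ that change only at these points. At a turnover, the site takes the state $\mathbf 1\{U\le p\}$. At a fire point, it becomes grass if it has a neighbor in an infinite grass cluster just before that time. Ignoring the fire points gives stationary dynamical percolation $\omega^p_t$.

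For a finite set $\mathcal D$, hold all sites outside $\mathcal D$ at grass. Accept a fire point in $\mathcal D$ when the site has a neighbor joined by grass to $\mathcal D^c$. The resulting finite Markov chain dominates every solution with the same initial state in $\mathcal D$, by induction over the Poisson points. It decreases as $\mathcal D$ grows.

Its limit as $\mathcal D\uparrow\mathbb T$ is a solution, because a site that is joined to arbitrarily distant sites along a decreasing sequence of configurations lies in an infinite cluster of the limit. This is the largest solution. Concatenations of solutions are solutions, so maximality gives the Markov property. The construction is monotone in the initial state and in each transition rate.

The chain in $\mathcal D$ forgets its past whenever all its sites have turnovers during an interval without fire points. It therefore has a unique version $\eta^{\mathcal D}_t$ defined for all $t\in\mathbb R$. This version depends only on the Poisson points in $\mathcal D$. Put $\eta^+=\lim_{\mathcal D\uparrow\mathbb T}\eta^{\mathcal D}$. Then

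$$\omega^p\le\eta^+\le\eta^{\mathcal D}\le\eta^{\mathcal D'}\qquad\text{for }\mathcal D'\subset\mathcal D. \tag{2}$$

The law $\nu_{p,\varphi}$ of $\eta_0^+$ is stationary. It is translation-ergodic because $\eta^+$ is a factor of independent variables. Interchanging two decreasing limits shows that it is the limit of the process started from all grass. By monotonicity, it attracts every law that dominates it.

If $\theta(p,\varphi)=0$, the expected number of accepted fire points is zero, so $\eta^+=\omega^p$. Every solution lies between the fire-free process started from all trees and the process started from all grass. This proves part I.

Now let $p,p'<1/2$ and start from $P_{p'}$. Choose $h>0$ with $\max(p,p')+(1+\varphi)h<1/2$. The sites that are initially grass or have a Poisson point in $[0,h]$ do not percolate. Thus no solution accepts a fire point before time $h$. Iterating, the solution is unique and fire-free forever. This proves part II, apart from the inequality $p_*<1/2$.

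### 4.3 Moving a pivotal site

**Lemma 2.** *There is an absolute constant $C_1\ge1$ with the following property. Let $r$ be large and $\ell\ge100r$. Let $\mathcal C$ be the event that $A(2\ell,5\ell)$ contains a grass circuit around its hole. Let $\mu$ be a product measure whose parameters are all within $2r^{-2}$ of $1/2$, and put $I_x=\mu(x\text{ is pivotal for }\mathcal C)$. If $x\in A(3\ell,4\ell)$ and $|x-x'|\le4r$, then $I_x\le r^{C_1}I_{x'}$.*

*Proof.* Let $Q$ be the graph ball of radius $\lceil10r\rceil$ about $x'$. If $x$ is pivotal, then disjoint tree paths join the two boundaries of the annulus to sites $b_1,b_2\in\partial Q$. In addition, a grass path outside $Q$ goes around the hole and joins sites $a_1,a_2\in\partial Q$. These four sites alternate along $\partial Q$. The existence of such paths does not depend on the interior of $Q$. Condition on the other sites, and suppose that the paths exist.

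The site $x'$ is pivotal if the four paths extend disjointly, each with its own type, to neighbors of $x'$. To construct extensions, draw four curves toward $x'$. Interpolate their angles linearly with depth until they are equally spaced, and then continue radially. At distance $u$ from its nearer endpoint, each curve is at distance at least $cu$ from the others and from $\partial Q$.

Away from its endpoints, each curve is covered by a chain of $O(\log r)$ rectangles of bounded aspect ratio, and the four chains are disjoint. RSW and Harris–FKG give the required path in each chain with $P_{1/2}$-probability at least $r^{-C}$. The connections at the endpoints involve boundedly many sites, which we prescribe at a constant cost. If some of the $a_i,b_i$ are close together, these connections first follow parallel lattice lines inward and then fan out.

Finally, on $Q$ the density of $\mu$ with respect to $P_{1/2}$ is at least $(1-4r^{-2})^{|Q|}\ge c$. ∎

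### 4.4 Time spent connected to a large cluster

Fix $\varepsilon\in(0,1/4)$. For large $L$, set

$$\kappa=\frac{\varepsilon}{C_1+10},\qquad r=L^\kappa,\qquad p_L=\frac12-L^{-3/4-\varepsilon},\qquad t_0=\frac1{400}.$$

Constants in Sections 4.4–4.6 may depend on $\varepsilon$.

**Lemma 3.** *Let $R=40L$. Let $f$ indicate that $A(r,R)$ has a grass arm and $A(R/2,R)$ contains a grass circuit around its hole. Then*

$$\mathbb P\Big(\int_0^{t_0}f(\omega^{p_L}_s)\,ds<L^{-5/48-\kappa}\Big)\le Cr^{-1/200}.$$

*Proof.* Put $\Lambda^p=\int_0^{t_0}f(\omega^p_s)\,ds$ and $\pi=\pi_1(r,R)$. By RSW and Harris–FKG, $\mathbb E\Lambda^{1/2}\asymp\pi\ge L^{-5/48-o(1)}$.

*Concentration at criticality.* Write $\omega=\omega^{1/2}$. To determine $f$, run the algorithms of (P4) for the grass arm and for a tree arm in $A(R/2,R)$. Each site is queried with probability at most

$$Cr^{-0.24}\pi+CR^{-0.24}\le Cr^{-0.24}\pi.$$

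For $s\ge r^{-1/9}$, inequality (1) gives

$$\operatorname{Cov}(f(\omega_0),f(\omega_s))\le Cr^{2/9-0.24}\pi^2.$$

For $s<r^{-1/9}$, put $u=s^{-9}$. Suppose first that $2r\le u\le R/2$. Retain only an arm in $A(r,u/2)$ at time $0$, and arms in $A(u,R)$ at both times. Independence, (1) and (P1) give

$$\mathbb E[f(\omega_0)f(\omega_s)]\le C\pi_1(r,u)\,\pi_1(u,R)^2\le C\pi^2u^{0.105}=C\pi^2s^{-0.945}.$$

If $u<2r$, the same bound follows by omitting the inner arm. If $u>R/2$, it follows from $\mathbb Ef\le\pi$. Integrating in $s$ yields

$$\operatorname{Var}\Lambda^{1/2}\le Cr^{-1/200}\pi^2. \tag{3}$$

*Passing to $p_L$.* We bound the expected number of pivotal sites for $f$ under $P_p$, for $p\in[p_L,1/2]$. Since $R\le\xi(p_L)$, critical arm estimates apply.

(i.) Sites with $|x|\le4r$ contribute at most $Cr^2\pi$.

(ii.) A pivotal site with $4r<|x|\le R/4$ has four alternating arms to distance $|x|/4$. There are also grass arms in $A(r,|x|/2)$ and $A(2|x|,R)$. These three regions are disjoint, so the total contribution is at most $C\pi\sum_x\pi_4(1,|x|/4)\le\pi L^{3/4+o(1)}$.

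(iii.) For $|x|>R/4$, let $k$ be the distance from $x$ to the circles of radii $R/2$ and $R$, truncated to $[1,R/16]$. A pivotal site has four alternating arms to distance $k$, and an arm of each type to distance $R/16$. Independently, $A(r,R/8)$ has a grass arm. The probability is at most $\pi k^{-5/4}(k/R)^{1/4}L^{o(1)}$, and the sum over $x$ is again at most $\pi L^{3/4+o(1)}$.

Russo's formula now gives $\mathbb E(\Lambda^{1/2}-\Lambda^{p_L})\le\pi L^{-\varepsilon+o(1)}$. The difference is nonnegative. Markov's inequality and (3) complete the proof. ∎

### 4.5 Fire regenerates the grass network

Let $\mathcal N(z,L)$ be the set of configurations in which $B(z,5L)$ has no tree path of diameter at least $L/2$. Such a configuration has a grass circuit in $A(z;2L,3L)$ and a grass arm in $A(z;L/2,5L)$. Intersecting these circuits and arms gives two facts.

**(N1)** On $\mathcal N(z,L)$, an infinite grass cluster that meets $B(z,L)$ also meets $B(z,L/2)$.

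**(N2)** Let $(z_i)$ be an unbounded sequence with $|z_{i+1}-z_i|\le\sqrt2L$. If every $\mathcal N(z_i,L)$ holds, then an infinite grass cluster meets every $B(z_i,L/2)$.

**Proposition 4.** *There is $c_2>0$ such that the following holds for all large $L$, all $p\ge p_L$ and all $\varphi\ge L^{-31/48+\varepsilon}$. Put $\tau=t_0+2\log r$. There is an event $\mathcal G$, determined by the Poisson points in $B(50L)\times[-10\log L,\tau+t_0]$, with $\mathbb P(\mathcal G)\ge1-L^{-c_2}$ and the following properties.*

*On $\mathcal G$, every site of $B(50L)$ has a turnover in $[-10\log L,0]$. Moreover, $\eta_t\in\mathcal N(0,L)$ for all $t\in[\tau,\tau+t_0]$, for every solution satisfying one of these conditions:*

*(a) $\eta_0\ge\omega^{p_L}_0$ on $B(50L)$, and an infinite grass cluster of $\eta_s$ meets $B(10L)$ for all $s\in[0,t_0]$;*

*(b) $\eta_{t_0}\equiv1$.*

*Proof.* Write $\omega=\omega^{p_L}$. Let $\mathcal F$ be the $\sigma$-field generated by the turnovers and their labels up to time $t_0$.

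**Step 1: trees exposed to fire.** Call a site *flagged* if it and its six neighbors have no turnover in $[0,t_0]$, and at least one of these seven sites is a tree in $\omega_0$. A site is unflagged with probability at most $2^{-7}+7t_0<1/36$.

From a long path, extract a chain by repeatedly taking the site that follows the last visit to the graph ball of radius two about the current site. Each step has 18 choices, and the flags along the chain are independent. Hence, except with probability $Ce^{-cr}$, every path of diameter at least $r/2$ in a given ball of radius $2r$ contains a flagged site.

Call $y\in r\mathbb Z^2\cap B(6L)$ *good* if this property holds in $B(y,2r)$ and the time integral of Lemma 3, translated to $y$, is at least $L^{-5/48-\kappa}$. Let $E$ be the set of sites in $B(11L/2)$ whose nearest such grid point is not good. By Lemma 3 and Markov's inequality,

$$|E|\le L^2r^{-1/400} \tag{4}$$

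except with probability $Cr^{-1/400}$.

Let $y$ be good. At each time counted by the integral, the grass arm contains a flagged site in $B(y,2r)$. That site has a neighbor that remains a tree throughout $[0,t_0]$. By the pigeonhole principle, there are a site $x_y\in B(y,2r+2)$ and a set $S_y\subset[0,t_0]$ such that:

- $\omega_0(x_y)=0$, and $x_y$ has no turnover in $[0,t_0]$;
- $|S_y|\ge cL^{-5/48-3\kappa}$;
- for $s\in S_y$, a neighbor of $x_y$ is joined in $\omega_s$, within $B(y,40L)$, to a grass circuit of $A(y;20L,40L)$.

Make these choices by a fixed rule using only the history of $\omega$ and its turnovers in $B(50L)\times[0,t_0]$. Let $H$ be the set of chosen sites.

Say that $x\in H$ is *burned* if it has a fire point in some $S_y$ with $x_y=x$. Given $\mathcal F$, the sites of $H$ are burned independently, each with probability at least $cL^{-3/4+\varepsilon-3\kappa}$. For $t\ge t_0$, define $\zeta_t$ by adding to $\omega_t$ the burned sites that have had no turnover since $t_0$.

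Under (a), an infinite cluster meeting $B(10L)$ crosses all the circuits above. Every burned site is therefore grass in $\eta_{t_0}$. This is also true under (b). In either case,

$$\eta_t\ge\zeta_t\quad\text{on }B(50L),\qquad t\ge t_0. \tag{5}$$

It remains to show that $\zeta_t\in\mathcal N(0,L)$ throughout $[\tau,\tau+t_0]$ with high probability.

**Step 2: spreading out the burned sites.** Fix $t$ in this interval and put $\rho=e^{-(t-t_0)}\in[cr^{-2},r^{-2}]$. Given $\mathcal F$, the law of $\omega_t$ is the product measure with parameters

$$q_x=\rho\,\omega_{t_0}(x)+(1-\rho)p_L.$$

The conditional law of $\zeta_t$ is also a product measure. Its parameters are at least $q_x+a\mathbf 1_H(x)$, where $a=L^{-3/4+\varepsilon-6\kappa}$. Set

$$\kappa'=10^{-4}\kappa,\qquad b=L^{-3/4+\kappa'},\qquad \ell=L/(\log L)^2.$$

For $v\in\ell\mathbb Z^2\cap B(5L+\ell)$, let $\mathcal C_v$ be the event of a grass circuit in $A(v;2\ell,5\ell)$, and let $A'=A(v;3\ell,4\ell)$. Consider the product measures $\mu_1,\mu_2,\mu_3$ with respective parameters

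$$q+a\mathbf 1_H,\qquad q+b\mathbf 1_{A'\setminus E},\qquad q+b\mathbf 1_{A'}.$$

Interpolate linearly from the parameters of $\mu_2$ to those of $\mu_1$. All of them stay within $2r^{-2}$ of $1/2$. By Russo's formula, the derivative of the probability of $\mathcal C_v$ is

$$a\sum_{x\in H}I_x-b\sum_{x\in A'\setminus E}I_x .$$

Every site of $A'\setminus E$ is within $4r$ of a site of $H$, and each site of $H$ serves at most $Cr^2$ sites in this way. By Lemma 2, the derivative is at least

$$(a-Cr^{C_1+2}b)\sum_{x\in H}I_x.$$

This is nonnegative by our choice of $\kappa$. Hence

$$\mu_1(\mathcal C_v)\ge\mu_2(\mathcal C_v). \tag{6}$$

**Step 3: removing the exceptional sites.** The set $E$ is correlated with $\omega_{t_0}$, so we use estimates that hold for all choices of $E$ at once. Let $\mathcal T$ be a grid in $[\tau,\tau+t_0]$ that contains both endpoints and has spacing between $L^{-10}/2$ and $L^{-10}$.

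The average of $\mu_3$ over $\omega_{t_0}$ agrees with $P_{p_L+b}$ on $A'$. We have $\ell/\xi(p_L+b)=L^{4\kappa'/3+o(1)}$. By (P2), Markov's inequality and a union bound, except with probability $L^{-1}$,

$$\mu_3(\mathcal C_v)\ge1-L^{-1}\qquad\text{for all }v\text{ and all }t\in\mathcal T. \tag{7}$$

Put $R'=L^{1-2\kappa'}$, and mark sites independently with probability $3b$. Let $h_x(\omega)$ be the probability that some modification of $\omega$ on the marked sites has four alternating arms from $x$ to distance $R'$.

Any product measure with parameters between $q$ and $q+b$ can be obtained from $\omega_t$ by turning some marked sites into grass. A site $x\in A'$ that is pivotal for $\mathcal C_v$ has four alternating arms to distance $R'$. For every such measure, therefore,

$$I_x\le T_\rho h_x(\omega_{t_0}).$$

A $P_{p_L}$-configuration is a modification of a critical one on an independent set of density $1-2p_L\le b$. Also, $4bR'^2\pi_4(1,R')\to0$. Thus (P3) gives $\mathbb Eh_x\le C\pi_4(1,R')$.

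Choose the fixed exponent $n=20/\kappa'$. Since $\rho\to0$ and $0\le h_x\le1$, (P5) gives

$$\|T_\rho h_x\|_n\le(\mathbb Eh_x)^{1-1/n}\le CL^{\kappa'}\pi_4(1,R').$$

By Markov's inequality, $T_\rho h_x(\omega_{t_0})\le CL^{2\kappa'}\pi_4(1,R')$ except with probability $L^{-20}$. We may therefore assume this bound for all $x\in B(6L)$ and all $t\in\mathcal T$. Russo's formula and (4) then give

$$\mu_3(\mathcal C_v)-\mu_2(\mathcal C_v)\le Cb\,|E|\,L^{2\kappa'}\pi_4(1,R')\le L^{6\kappa'-\kappa/400}\longrightarrow0. \tag{8}$$

**Step 4: all times.** By (6)–(8), outside an $\mathcal F$-measurable event of probability at most $L^{-c}$, we have

$$\mathbb P(\zeta_t\notin\mathcal C_v\mid\mathcal F)=o(1)$$

uniformly in $v$ and $t\in\mathcal T$. Given $\mathcal F$, the events $\{\zeta_t\in\mathcal C_v\}$ have a bounded range of dependence on the grid $\ell\mathbb Z^2$.

A tree path of diameter at least $L/2$ produces a path of at least $c(\log L)^2$ grid points at which $\mathcal C_v$ fails, with diagonal steps allowed. Counting such paths gives

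$$\mathbb P(\zeta_t\notin\mathcal N(0,L)\mid\mathcal F)\le L^{-20}.$$

Take a union bound over $t\in\mathcal T$. Except with probability $CL^{-6}$, each interval between consecutive times of $\mathcal T$ contains at most one turnover in $B(5L)$. In that case, every configuration taken by $\zeta$ in $B(5L)$ during $[\tau,\tau+t_0]$ appears at a time of $\mathcal T$.

Finally, let $\mathcal G$ be the event that $\zeta_t\in\mathcal N(0,L)$ throughout $[\tau,\tau+t_0]$ and that every site of $B(50L)$ has a turnover in $[-10\log L,0]$. The second requirement fails with probability at most $CL^{-8}$, and it makes $\mathcal G$ depend only on the stated Poisson points. By (5), $\mathcal G$ has the required properties. ∎

### 4.6 Persistence of savanna and abrupt loss of forest

*Proof that $p_*<1/2$.* Take $L$ large enough that $\varphi\ge L^{-31/48+\varepsilon}$, and let $p\ge p_L$. Declare $(i,n,j)\in\mathbb Z^3$ open if the translate of $\mathcal G$ to position $L(i,j)$ and time $n\tau$ occurs. Since $\tau\ge2\kappa\log L$, the range of dependence is bounded independently of $L$.

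For large $L$, (P6) provides an open Lipschitz surface $\Phi$. Put $z_{i,n}=L(i,\Phi(i,n))$, and start the process from all grass at time $t_0$. We claim that, for each $n\ge0$, all the events $\mathcal N(z_{i,n},L)$ hold throughout $[(n+1)\tau,(n+1)\tau+t_0]$.

For $n=0$, this is case (b) of Proposition 4. Suppose it holds for $n$. By (N2), an infinite cluster meets every $B(z_{i,n},L/2)$ throughout that interval. These balls lie in $B(z_{i,n+1},10L)$, so case (a) gives the claim for $n+1$.

At each time $(n+1)\tau$, an infinite cluster thus meets $B((k_0+1)L)$ with probability at least $1/2$. This event is preserved under decreasing limits, so

$$\nu_{p,\varphi}\big(\text{an infinite grass cluster meets }B((k_0+1)L)\big)\ge\tfrac12. \tag{9}$$

Hence $p_*\le p_L<1/2$, and part II is proved. ∎

*Lower bounds in part IV.* For small $\varphi$, take $L=\varphi^{-1/(31/48-\varepsilon)}$. Then $\frac12-p_*\ge L^{-3/4-\varepsilon}$. Letting $\varepsilon\downarrow0$ gives $\frac12-p_*\ge\varphi^{36/31+o(1)}$.

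At $p=1/2$, put $R=(k_0+1)L$. With probability at least $c\pi_1(1,3R)$, the origin is joined in $\omega_0^{1/2}$ to a grass circuit of $A(2R,3R)$. This event and the event in (9) for $\eta_0^+$ both increase when fire points or turnovers to grass are added. Both decrease when turnovers to trees are added. Harris–FKG for these independent Poisson processes gives

$$\theta(\tfrac12,\varphi)\ge c\pi_1(1,3R)\ge L^{-5/48-o(1)}.$$

Letting $\varepsilon\downarrow0$ gives $\theta(\frac12,\varphi)\ge\varphi^{5/31+o(1)}$. ∎

*Proof of part III.* Put $L_j=2^jL_0$, and let $\tau_j$ be the delay in Proposition 4 at scale $L_j$. Define $s_0=t_0$ and $s_{j+1}=s_j+t_0\lceil\tau_j/t_0\rceil$. Then $s_j\le C(j+1)\log L_j$. Choose $L_0$, depending only on $\varphi$, so that the proposition applies at every scale $L_j$ and

$$\sum_{j\ge0}(s_j/t_0)L_j^{-c_2}\le\tfrac14. \tag{10}$$

Fix $p>1/2$, a solution and a large time $t$. Let $\mathcal H_j$ be the event that an infinite cluster meets $B(L_j/2)$ at every time in $[t-s_j,t]$.

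Consider a short interval at a late time. The sites that have already had a turnover, and are grass in $\omega^p$ throughout the interval, form a supercritical product configuration contained in the solution. By (P2), its infinite cluster misses $B(R)$ with probability at most $C_pe^{-c_pR}$. A union bound over such intervals gives an index $J=J(p)$ with $\mathbb P(\mathcal H_J)\ge3/4$ for all large $t$.

For each $j<J$, tile $[t-s_j,t]$ by intervals of length $t_0$. Require the time translate of $\mathcal G$, at scale $L_j$, whose conclusion concerns each of these intervals. By (10), all these events occur with probability at least $3/4$. For large $t$, their turnover property supplies the first condition in (a).

If $\mathcal H_{j+1}$ holds, it supplies the second condition in (a). Then $\mathcal N(0,L_j)$ holds throughout $[t-s_j,t]$, and (N1) gives $\mathcal H_j$. Downward induction yields $\mathbb P(\mathcal H_0)\ge1/2$, so we may take $R_0=L_0$. ∎

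### 4.7 Loss of fire below the hysteresis loop

Throughout this section $p\le1/2$ and $\omega=\omega^p$. For an annulus $A$, define two events:

- $\mathcal M_1(A,t)$: the configuration $\eta^A_t$ has a grass arm in $A$;
- $\mathcal M_4(A,t)$: some configuration between $\omega_t$ and $\eta_t^A$ has four alternating arms in $A$.

Both depend only on the Poisson points in $A$.

For $B=B(x,D)$, let $\mathcal P(x,D,t)$ be the event that $\omega_t(x)=0$, that $\eta^B_t(x)=1$, and that some configuration between $\omega_t$ and $\eta_t^B$ has four alternating arms from $x$ to distance $D$. Write $h(D)$ for its probability.

**Lemma 5.** *Let $A=A(r,R)$ with $R\ge8r$ and $r$ large, let $A^-=A(2r,R/2)$, and let $D\le r/2$. For $j\in\{1,4\}$, the event $\mathcal M_j(A,t)$ implies that $\omega_t$ has the corresponding $j$ arms in $A^-$, or that $\mathcal P(x,D,t)$ occurs for some $x\in A^-$.*

*Proof.* Take a configuration realizing $\mathcal M_j(A,t)$. One at a time, change to trees its grass sites in $A^-$ that are trees in $\omega_t$. If the arm event survives, the first alternative holds. Otherwise, let $x$ be the site at which it is first destroyed.

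For $j=1$, a grass arm passes through $x$, and the change at $x$ completes a tree circuit around the hole.

For $j=4$, fix the two tree arms, which are unaffected by the changes. One of the two sectors between them loses its last grass arm when $x$ is changed. By duality, a tree path through $x$ then joins the two tree arms, and we extend it along them.

In both cases $x$ has four alternating arms to distance $D$. Since $B(x,D)\subset A$, (2) shows that $\mathcal P(x,D,t)$ occurs. ∎

**Proposition 6.** *For every small $\gamma>0$ there are $C_0,c_0>0$ such that, if $D\le\xi(p)$ is a positive integer and $\varphi D^{31/48+\gamma}\le c_0$, then*

$$D^2h(D)\le C_0\varphi D^{31/48+\gamma},\qquad \theta(p,\varphi)\le C_0D^{-5/48+\gamma}. \tag{11}$$

*Proof.* We choose large integers $M$ and $r_0$, then $C_0$, then $c_0$, in that order, and argue by induction on $D$. Put $r_k=r_0M^k$. Consider the disjoint annuli $A_k=A(2r_k,r_{k+1})$ with $r_{k+1}\le D/2$.

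On $\mathcal P(0,D,0)$, the origin accepted a fire point at some time $-s$ after its last turnover. At that time it had a grass arm to distance $D$. By (2), both $\mathcal M_4(A_k,0)$ and $\mathcal M_1(A_k,-s)$ occur for every $k$. The Poisson points at the origin and in the different annuli are independent. Hence

$$h(D)\le\varphi\int_0^\infty e^{-s}\prod_k\mathbb P\big(\mathcal M_4(A_k,0)\cap\mathcal M_1(A_k,-s)\big)\,ds. \tag{12}$$

An empty product equals one, which starts the induction.

Apply Lemma 5 at both times, with $r_k$ in place of $D$. By the induction hypothesis, the exceptional events have total probability at most

$$CM^2r_k^2h(r_k)\le CM^2C_0c_0\le M^{-2},$$

provided $c_0$ is small enough.

It remains to estimate the fire-free process. Let $X$ indicate four alternating arms of $\omega_0$ in $A_k^-$, and let $g$ indicate a grass arm in $A_k^-$. By (P1) and (P2), $\mathbb EX\le CM^{-5/4+\gamma/4}$.

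We have $\omega_{-s}\le\omega^{1/2}_{-s}$. The process of turnover labels is reversible, so Cauchy–Schwarz and (1) give

$$\begin{aligned}
\mathbb E[X\,g(\omega_{-s})]&\le\mathbb E\big[X\,T_{e^{-s}}g(\omega_0^{1/2})\big]\\
&\le\mathbb EX\cdot P_{1/2}(g=1)+Cs^{-1}r_k^{-0.12}.
\end{aligned}$$

If $r_k\ge s^{-9}$, the last term is at most $Cr_k^{1/9-0.12}$. This is at most $M^{-2}$ when $r_0$ is large.

For $M$ large, every factor in (12) is therefore at most $M^{-5/4+\gamma}$. It is at most $M^{-65/48+\gamma}$ when $r_k\ge s^{-9}$. Consequently,

$$h(D)\le C\varphi D^{-65/48+\gamma}\int_0^\infty e^{-s}\max(1,s^{-15/16})\,ds.$$

The integral is finite, and $C$ depends only on $M,r_0,\gamma$. This fixes $C_0$ and closes the induction.

The same application of Lemma 5 gives $\mathbb P(\mathcal M_1(A_k,0))\le M^{-5/48+\gamma}$. If the origin lies in an infinite cluster of $\eta_0^+$, all these independent events occur. This proves the second bound in (11). ∎

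*Upper bounds in part IV.* Fix a small $\varepsilon>0$, and take $\gamma$ much smaller than $\varepsilon$.

At $p=1/2$, apply (11) with $D=\lfloor\varphi^{-48/31+\varepsilon}\rfloor$. Letting $\varepsilon\downarrow0$ gives $\theta(\frac12,\varphi)\le\varphi^{5/31+o(1)}$.

Next take $p=\frac12-\varphi^{36/31-\varepsilon}$ and $D=\lfloor\xi(p)\rfloor$. Then

$$D=\varphi^{-48/31+4\varepsilon/3+o(1)},$$

so (11) gives $D^2h(D)\to0$ as $\varphi\downarrow0$. For $A=A(KD,8KD)$, Lemma 5 and (P2) yield

$$\mathbb P(\mathcal M_1(A,0))\le Ce^{-cK}+CK^2D^2h(D).$$

This is as small as we wish if $K$ is large and then $\varphi$ is small.

The translates of this event to the grid $KD\,\mathbb Z^2$ have a bounded range of dependence. By path counting, the grid points at which they occur do not percolate, even with diagonal steps. By (2), an infinite grass cluster of $\eta^+_0$ would produce an infinite path of such points. Hence $\theta(p,\varphi)=0$, and

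$$\tfrac12-p_*(\varphi)\le\varphi^{36/31-\varepsilon}$$

for all small $\varphi$. This completes the proof of Theorem 1. ∎

For Example 2, note that the upper stationary process with ignition scale $m$ dominates $\eta^+$. It is dominated by $\eta^{\mathcal D}$ whenever $m>\operatorname{diam}\mathcal D$, since a cluster of diameter $m$ must then leave $\mathcal D$. The translates of $A$ in the last argument have diameter $o(\varphi^{-48/31})$. Both bounds on the threshold therefore apply.
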